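# Crystallization and Flux Unlocking of von Neumann Lattices in Rotating Dipole-blockaded Bose Gases

Claude

*Autonomous unpublished manuscript*

A rapidly rotating Bose gas with non-local repulsion can break up into a lattice of bubbles with several flux quanta per cell [1–3]. For the dipole-blockade interaction, Cheng and Jheng [1] modelled these states by von Neumann lattices of coherent states. Within that family they found that the integer flux $q$ per cell rises in steps with the blockade radius $b$. Whether such a lattice is lowest among all states has remained open. **Here we settle this question in Gross–Pitaevskii theory when $b$ is large compared with the magnetic length $\ell$, with or without Landau-level mixing. We prove that the ground state is a triangular crystal of identical bubbles, and we determine its energy and density up to errors exponentially small in $b/\ell$. The flux per bubble, however, is not locked to integers. In the lowest Landau level it is approximately $0.430\,(b/\ell)^2+1.52$, and the step labelled $q$ has width at most $Ce^{-c\sqrt q}$. The triangular crystal therefore survives at large blockade radius, while the staircase does not.**

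In a frame rotating at frequency $\Omega$, atoms of mass $M$ move like charges in a uniform magnetic field. The Landau levels are spaced by $2\hbar\Omega$, the magnetic length is $\ell=(\hbar/2M\Omega)^{1/2}$, and a flux quantum occupies the area $2\pi\ell^2$. Contact repulsion in the lowest Landau level (LLL) favours Abrikosov's triangular lattice, with one quantum per cell. Its optimality among all states was established recently [4,5], following the proof of universal optimality of the triangular lattice [6].

Much less is known with several quanta per cell. Cooper, Rezayi and Simon [2] found bubble crystals numerically for dipolar atoms and expected them to continue to arbitrarily large $q$. Komineas and Cooper [7] followed them beyond the LLL. For blockaded atoms, droplet crystals have been studied both at rest [8] and under rotation or a gauge field [3,9]. Cheng and Jheng [1] placed a coherent state on each site of a Bravais lattice and obtained steps up to $q=7$ for $b/\ell\le3.8$. These works are numerical or variational. To our knowledge, no matching lower bound over all states has been available.

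We consider the homogeneous gas of ref. 1, measure lengths in units of $b$, and put $\varepsilon=\ell/b$. Points of the plane are identified with complex numbers, and $\langle\cdot\rangle$ denotes an area average. The dimensionless energy per particle is

$$\mathcal E(\psi)=\kappa\langle|\Pi\psi|^2\rangle+I_V(|\psi|^2),\qquad I_V(\rho)=\langle\rho\,(V*\rho)\rangle,\qquad V=\min(1,r^{-3}).\tag{1}$$

Here $\Pi=\sqrt2\,\varepsilon(\partial_{\bar z}+z/4\varepsilon^2)$ lowers the Landau level, and $[\Pi,\Pi^\dagger]=1$. We write $\kappa=\varepsilon^2/\gamma$, so that $\gamma$ measures Landau-level mixing. The case $\gamma=0$ is the LLL problem, in which $\Pi\psi=0$ and the first term is absent.

A state $\psi\in H^1_{\rm loc}$ is *admissible* if $\langle|\psi|^2\rangle=1$ and it is invariant, up to constant phases, under the magnetic translations of some lattice $\Gamma$. The period cell may have any shape and size. The ground-state energy $E_{\rm gs}$ is the infimum of $\mathcal E$ over all admissible states.

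We compare this problem with one for a single bubble. Let $\Lambda_a=a(\mathbb Z+e^{i\pi/3}\mathbb Z)$, with cell area $A_a=\sqrt3a^2/2$. For $3/2\le a\le2$ and normalized $u$ whose modulus is invariant under rotation by $\pi/3$, define

$$\rho_{a,u}=A_a\sum_{\lambda\in\Lambda_a}|u(\cdot-\lambda)|^2,\qquad \mathcal F(a,u)=\kappa\|\Pi u\|^2+I_{\tilde V}(\rho_{a,u})+\int_{|x|>1/2}|u|^2.\tag{2}$$

For $\gamma=0$ we require $\Pi u=0$. The potential $\tilde V$ is $V$ with its corner at $r=1$ slightly rounded, as in Proposition 1 below. The last term keeps the bubble in its own cell.

With $\zeta_s=\sum_{\lambda\in\Lambda_1\setminus0}|\lambda|^{-s}$, so that $\zeta_3\approx11.034$ and $\zeta_5\approx6.762$, put

$$a_0=(\zeta_3/2)^{1/3}\approx1.767,\quad E_0=3A_{a_0},\quad w=\frac{9\sqrt3\,\zeta_5}{2\zeta_3}\approx4.776,\quad J=\sqrt{1+8\gamma w}.$$

**Theorem 1.** *Fix $\gamma_0>0$. There are $\varepsilon_0,c,C>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $0\le\gamma\le\gamma_0$. The functional $\mathcal F$ has a minimizer $(a_*,u_*)$. Let $q_*=A_{a_*}/2\pi\varepsilon^2$ be its flux per bubble.*

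*(i) We have $|E_{\rm gs}-\mathcal F(a_*,u_*)|\le Ce^{-c/\varepsilon}$, and*

$$E_{\rm gs}=E_0+\frac{4w}{1+J}\,\varepsilon^2+O(\varepsilon^4),\qquad q_*=\frac{\sqrt3\,a_0^2}{4\pi}\,\varepsilon^{-2}+\frac{w}{\pi J}+O(\varepsilon^2).\tag{3}$$

*(ii) Let $\psi$ be admissible and put $\mathcal X=\mathcal E(\psi)-E_{\rm gs}+e^{-c/\varepsilon}$. Let $\rho_L$ range over the translated and rotated copies of $\rho_{a_*,u_*}$. For every $R\ge1$,*

$$\Big\langle\inf_L\big\||\psi|^2-\rho_L\big\|_{L^1(B(x,R))}^2\Big\rangle_x\le CR^{20}\varepsilon^{-2}\mathcal X.\tag{4}$$

*If the period cell of $\psi$ carries $q$ flux quanta, then there is an integer $N\ge0$, the number of bubbles in that cell, such that*

$$(Nq_*/q-1)^2\le C\mathcal X.\tag{5}$$

Take a state whose energy is exponentially close to $E_{\rm gs}$. By Eq. (4), its density agrees with one perfect crystal throughout a disc of exponentially large radius, for all but an exponentially small fraction of disc centres. Stripes, square lattices and crystals with several kinds of bubble are thereby excluded.

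Equation (3) shows that $q_*$ is set by a balance of forces, not by flux quantization. Call an admissible state a *$q$-lattice* if its period cell carries $q$ quanta with $q\le\frac32q_*$. The restriction serves to exclude cells that hold several bubbles. The cell shape and the wave function are otherwise arbitrary, so the class is much larger than the one-bubble ansatz of ref. 1.

**Theorem 2.** *In the range of Theorem 1, every $q$-lattice satisfies*

$$\mathcal E(\psi)\ge E_{\rm gs}+c\,\varepsilon^4(q-q_*)^2-Ce^{-c/\varepsilon}.\tag{6}$$

*Let $b$ vary within this range, either in the LLL or with all other physical parameters fixed. The values of $b/\ell$ at which some $q$-lattice attains $E_{\rm gs}$ lie in an interval of length at most $Ce^{-c\sqrt q}$.*

Successive integer values of $q_*$ are spaced by an amount of order $q^{-1/2}$ in $b/\ell$. The steps thus fill a vanishing fraction of the axis, and their total length is finite. Between them the gas gains energy by adopting a non-integer flux per bubble.

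The threshold $\varepsilon_0$ is not explicit, so the theorems neither cover nor contradict the range computed in ref. 1. For orientation, the two explicit terms of Eq. (3) give $q_*\approx7.25$ in the LLL at $b/\ell=3.65$, the middle of the reported $q=7$ step. We also leave the individual vortex positions undetermined. They depend on the relative phases of the bubbles, which affect the energy only at the exponentially small level.

## METHODS SUMMARY:

The physical interaction is $D\min(b^{-3},r^{-3})$. Let the trap frequency equal $\Omega$ and let the mean density be $n$. The Gross–Pitaevskii energy per particle is then $\hbar\Omega+(nD/2b)\,\mathcal E$, with $\gamma=nD\ell^2/(4\hbar\Omega b^3)$. Any fixed coupling therefore satisfies $\gamma\le\gamma_0$ for large $b$.

Beyond standard analysis, the proof uses one external result, which is computer-assisted. Let $G_t=e^{-tr^2}$, and let $k_1$ be the length of the shortest nonzero reciprocal vector of $\Lambda_a$. We normalize Fourier transforms by $\hat f(0)=\int f$.

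**(C1)** For every $t>0$ there is a real radial Schwartz function $f_t\le G_t$ with $\hat f_t\ge0$. It equals $G_t$ on $\Lambda_a\setminus0$, and $\hat f_t$ vanishes at all nonzero reciprocal vectors (ref. 6, Lemma 6.2).

**(C2)** For $t\ge\pi/A_a$ this function satisfies $\hat f_t>0$ for $|k|<k_1$, and $G_t-f_t\ge c(t)(a-r)^2$ for $0\le r\le a$, with $c(t)>0$. This is the positive margin in the proof of Lemma 5.2 of ref. 6. It is extracted in ref. 10, Lemma 4.2 and Step 3 of its proof.

We first solve the problem for point-like bubbles, with a stability estimate. We then locate the bubbles of an arbitrary state and replace them by points. Errors in shape are absorbed by a spectral gap. Errors linear in the lattice distortion cancel on average, and the quadratic ones are absorbed by stability.

The Fourier bound is the method of Cohn and Kumar [11]. The classical balance that fixes $a_0$ follows the estimates in refs. 8 and 12. Letting $t\to\infty$ to identify nearest neighbours is related to an argument in ref. 10. The cancellation of linear terms is in the spirit of Theil's resummation of long bonds [13]; see also ref. 14 for Coulomb charges. The single-well analysis adapts the harmonic approximation and Agmon's estimates [15,16].

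# Supplementary Information

We write $[x]=1+|x|$, and a prime on a lattice sum omits the origin. Constants are uniform in $\varepsilon$ and in $\gamma\le\gamma_0$. We put $\tau=e^{-c_0/\varepsilon}$, with $c_0$ so small that every exponentially small error below is $O(\tau)$.

The letter $L$ denotes a congruent copy of the triangular lattice in use, with cell area $A$, half-open Voronoi cells $Q_\lambda$, and measure $\mu_L=A\sum_{\lambda\in L}\delta_\lambda$. Fix a real radial Schwartz function $h$ with $\hat h=1$ for $|k|\le3k_1/4$ and $\hat h=0$ for $|k|\ge7k_1/8$, where $k_1$ refers to $\Lambda_{a_0}$.

**S1. Point-like bubbles.** In this section $a=a_0$. For a positive measure $\mu$ define

$$\mathsf c_\lambda=\int_{Q_\lambda}|y-\lambda|^2d\mu+(\mu(Q_\lambda)-A)^2,\qquad \|\mu\|_{L,x}^2=\sum_{\lambda\in L}[\lambda-x]^{-12}\mathsf c_\lambda,$$

and the local misfit $\mathcal M_\mu(x)=\inf_L\|\mu\|_{L,x}$.

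**Proposition 1.** *We have $I_V(\mu_L)=E_0$. Every periodic positive measure of mean density one satisfies*

$$I_V(\mu)\ge E_0+c\langle\mathcal M_\mu^2\rangle.$$

*The same holds for some smooth radial $\tilde V\le V$ that equals $V$ outside $0.9<r<1.1$.*

*Proof.* First, $I_V(\mu_L)=A(1+\zeta_3a^{-3})=3A=E_0$.

*Step 1: Gaussian decomposition.* Poisson summation gives $z^2A\sum_\lambda f_t(z\lambda)=\sum_k\hat f_t(k/z)$ for $z>0$. The gradients of $G_t-f_t$ and $\hat f_t$ vanish at the contact points in (C1). The value and derivative at $z=1$ therefore give

$$\alpha_t:=f_t(0)={\sum}'(t|\lambda|^2-1)G_t(\lambda),\qquad \beta_t:=\hat f_t(0)=A{\sum}'t|\lambda|^2G_t(\lambda).$$

Put $V_t=\min(G_t,\alpha_t)$. Since $\hat f_t\ge0$, we have $f_t\le\alpha_t$. Hence $f_t\le V_t$, $V_t(0)=\alpha_t$, and $V_t=G_t$ for $r\ge a$. Any periodic positive $\mu$, with Fourier coefficients $\mu_k$, satisfies

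$$I_{V_t}(\mu)-\beta_t\langle\mu\rangle^2=I_{V_t-f_t}(\mu)+\sum_{k\ne0}\hat f_t(k)|\mu_k|^2\ge0.\tag{S1}$$

Integrated against $2\sqrt{t/\pi}\,dt$, the quantities $G_t,\alpha_t,\beta_t$ give $r^{-3}$, $\zeta_3/2a^3=1$ and $E_0$. So $V_t$ integrates to at most $V$. For mean density one we obtain

$$I_V(\mu)-E_0\ge\int_0^\infty\Delta_t\,2\sqrt{t/\pi}\,dt,\qquad \Delta_t=I_{V_t}(\mu)-\beta_t\ge0.$$

*Step 2: what the deficit controls.* Let $2\le t\le3$, so that (C2) applies. By smoothness, its quadratic bound extends slightly past $r=a$. Also $\alpha_t-f_t\ge c(t)\min(r^2,1)$, because $\hat f_t$ is nonnegative and is positive near the origin. Put $P=r^2(r-a)^2(a+\varsigma-r)_+$. By (S1), for some $\varsigma\in\{1/10,1/11,\dots\}$,

$$\Delta_t\ge c(t)\big(I_P(\mu)+\langle(h*\mu-1)^2\rangle\big).$$

For fixed $\varsigma$ the best constant is an infimum of continuous functions of $t$, hence measurable. One $\varsigma$ and one constant therefore work on a set of $t$ of positive measure. We fix this $\varsigma$.

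Next put $r_t=V_t*\mu-\beta_t$, $\phi=r_t/\max(1,|r_t|)$ and $s=1/(1+\beta_t)$. Apply (S1) to $\mu'=(1-s\phi)\mu$. Since $\langle\mu'\rangle^2\ge2\langle\mu'\rangle-1$, we get

$$0\le\Delta_t-2s\langle\mu\phi r_t\rangle+s^2I_{V_t}(\phi\mu).$$

Moreover $I_{V_t}(\phi\mu)\le\langle\mu\phi^2(\beta_t+r_t)\rangle\le s^{-1}\langle\mu\phi r_t\rangle$. Thus $\Delta_t\ge s\langle\mu\min(1,r_t^2)\rangle$.

Define the local deficit

$$\mathcal D(x)=\int[y-x]^{-3}\Big\{(h*\mu-1)^2dy+\Big(P*\mu+\int_2^3\min(1,r_t^2)\,dt\Big)d\mu(y)\Big\}.$$

We have shown that $\langle\mathcal D\rangle\le C(I_V(\mu)-E_0)$. It remains to prove $\mathcal M_\mu^2\le C\mathcal D$ pointwise.

Note that $\mathcal D(y)\le[x-y]^3\mathcal D(x)$. If $\phi$ is Schwartz with spectrum in $|k|\le3k_1/4$, then $\phi*\mu-\int\phi=\phi*(h*\mu-1)$. The Cauchy–Schwarz inequality gives

$$\Big|\phi*\mu(y)-\int\phi\Big|\le C\sqrt{\mathcal D(y)},\qquad \mu(B(y,2))\le C\big(1+\sqrt{\mathcal D(y)}\big).\tag{S2}$$

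The second bound follows by choosing $\phi\ge0$ with $\phi\ge1$ on $B(0,2)$.

*Step 3: zero deficit.* Suppose $\mathcal D(0)\to0$ along a sequence of measures. By (S2), a subsequence converges vaguely, with a uniform polynomial growth bound. The convolutions in $\mathcal D$ converge locally uniformly, so all three terms vanish for the limit $\mu$.

The first term shows that $\mu\ne0$. The second shows that $\mu$ consists of atoms $m_y$ at mutual distances at least $a$. The third gives, at each atom and for $2\le t\le3$,

$$(m_y-A)\alpha_t=A{\sum}'G_t(\lambda)-\sum_{y'\ne y}m_{y'}G_t(y-y').$$

Both sides are analytic in $t>0$, so we may let $t\to\infty$. The right side is $O(e^{-ta^2})$, while $\alpha_t\sim6ta^2e^{-ta^2}$. Hence every $m_y$ equals $A$.

The coefficient of $e^{-ta^2}$ now shows that each atom has exactly six neighbours at distance $a$. By the separation, they form a regular hexagon. The support thus contains a triangular lattice, and the separation leaves no room for another atom. So $\mu=\mu_L$.

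*Step 4: small deficit.* By Step 3, if $\mathcal D(y)$ is below a fixed threshold, there is an $L$ for which every core $B(\lambda,\varsigma/4)$ with $\lambda\in L\cap B(y,20)$ has mass at least $A/2$. Let $\bar x_\lambda$ be the barycentre of the core. The discs $B(\lambda,1.3)$ cover the plane.

Between such a disc and its core, $P\ge cr^2$. Between adjacent cores, $P\ge c(r-a)^2$. Hence

$$\int_{B(\lambda,1.3)}|y'-\bar x_\lambda|^2d\mu\le C\mathcal D(y),\qquad \big||\bar x_\lambda-\bar x_{\lambda'}|-a\big|\le C\sqrt{\mathcal D(y)}$$

for adjacent $\lambda,\lambda'$. Gluing finitely many nearly equilateral triangles gives a lattice $L^y$ with

$$\int_{B(y,10)}\operatorname{dist}(\cdot,L^y)^2d\mu\le C\mathcal D(y).$$

Each point of $L^y$ in this disc has mass at least $A/2$ within distance $1/4$.

*Step 5: all distances.* If $\mathcal D(x)$ exceeds the threshold, (S2) gives $\mathsf c_\lambda\le C[\lambda-x]^3\mathcal D(x)$ for any $L$, which suffices. Otherwise take $L=L^x$. Fix $y$ and put $R=[y-x]$.

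Suppose $R^3\mathcal D(x)$ is small. Join $x$ to $y$ by at most $R$ steps of length at most one. Consecutive lattices from Step 4 fit the same clusters of mass. They therefore differ by a local translation and a rotation of size $CR^{3/2}\sqrt{\mathcal D(x)}$. Summing the resulting displacements at $y$ gives

$$\int_{B(y,2)}\operatorname{dist}(\cdot,L)^2d\mu\le CR^7\mathcal D(x).\tag{S3}$$

If $R^3\mathcal D(x)$ is not small, (S3) follows from (S2).

To estimate the masses, let $\hat\phi$ be $A$ times a slightly mollified indicator of the Brillouin zone of $L$, whose circumradius is $k_1/\sqrt3$. Then $\int\phi=A$, $\phi(0)=1$, and $\phi$ vanishes at all other lattice vectors. Consequently

$$|\mu(Q_\lambda)-A|\le|\phi*\mu(\lambda)-A|+C\sum_{\lambda'}[\lambda-\lambda']^{-30}\int_{Q_{\lambda'}}|y-\lambda'|\,d\mu.$$

With (S2), (S3) and Cauchy–Schwarz, this gives $\mathsf c_\lambda\le C[\lambda-x]^9\mathcal D(x)$. Summing over $\lambda$ proves $\mathcal M_\mu^2\le C\mathcal D$.

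Finally, $P\ge c$ on $0.9<r<1.1$. A sufficiently small rounding there gives $I_V-I_{\tilde V}\le\frac12(I_V-E_0)$, which proves the last assertion. ∎

**S2. A single well.** Put $\varpi=4\varepsilon^2+\min(|x|^2,1)$ and $\|u\|_*^2=\int\varpi|u|^2$.

**Lemma 2.** *Let $W$ be invariant under rotation by $\pi/3$. Assume $c\min(|x|^2,1)\le W\le C$ and $|W-w'|x|^2|\le C|x|^4$, with $c\le w'\le C$. Let $H=\kappa\Pi^\dagger\Pi+W$, compressed to the LLL if $\gamma=0$. For small $\varepsilon$, $H$ has a simple normalized ground state $v$, with eigenvalue $E$, and the following hold.*

*(a) $(u,(H-E)u)\ge c\|u^\perp\|_*^2$, where $u^\perp$ is the part of $u$ orthogonal to $v$.*

*(b) There is $g$ with $\Pi^\dagger g=(E-W)v$, $\Pi v=g/\kappa$, and $\|e^{c|x|/\varepsilon}v\|+\|e^{c|x|/\varepsilon}g\|\le C$.*

*(c) With $J'=\sqrt{1+8\gamma w'}$,*

$$E=\frac{4w'\varepsilon^2}{1+J'}+O(\varepsilon^4),\qquad \int|x|^2|v|^2=\frac{2\varepsilon^2}{J'}+O(\varepsilon^4).$$

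*Proof.* Bounds on $\|u\|$ and $\|\Pi u\|$ give local $H^1$ bounds, so the spectrum below a fixed positive constant is discrete.

For the potential $w'|x|^2$ the problem is the Fock–Darwin oscillator. Its two lowest levels are $4w'\varepsilon^2/(1+J')$ and twice that value. Its ground state is a Gaussian with second moment $2\varepsilon^2/J'$. Using its eigenfunctions as trial states shows that $H$ has at least two eigenvalues of order $\varepsilon^2$.

Let $v$ be any eigenfunction with eigenvalue $E\le C\varepsilon^2$. For $\gamma>0$ set $g=\kappa\Pi v$. For $\gamma=0$, $g$ exists because $(E-W)v$ is orthogonal to $\ker\Pi$ and $\Pi^\dagger$ has closed range.

Let $\phi$ be real and bounded with $\varepsilon|\nabla\phi|\le1/2$. From $\Pi\Pi^\dagger\ge1$ and the commutator of $\Pi^\dagger$ with $e^\phi$ we obtain

$$\|e^\phi g\|\le2\|e^\phi(W-E)v\|.$$

Now take $\phi=\beta\min(|x|,R)/\varepsilon$ with $\beta\le1/4$, and apply this bound to $\phi-\frac12\log\varpi$. Since $|W-E|\le C\varpi$, it gives $\|\varpi^{-1/2}e^\phi g\|\le C\|e^\phi v\|_*$. Pairing the equation for $g$ with $e^{2\phi}v$ yields

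$$\int e^{2\phi}(W-E)|v|^2\le-\kappa^{-1}\|e^\phi g\|^2+C\beta\int e^{2\phi}|v||g|\le C\beta\|e^\phi v\|_*^2.$$

We have $W-E\ge c\varpi$ outside a disc of radius $C\varepsilon$, on which $\phi$ is bounded. For small $\beta$ it follows that $\|e^\phi v\|_*\le C\varepsilon$. Letting $R\to\infty$ proves (b).

Thus $\|(W-w'|x|^2)v\|=O(\varepsilon^4)$, and the same holds for the two lowest oscillator states. By min–max, the two lowest eigenvalues of the two operators agree to $O(\varepsilon^4)$. The gap is therefore at least $c\varepsilon^2$. The ground state is within $O(\varepsilon^2)$ of the Gaussian in $L^2$, up to a phase, which gives (c).

On the orthogonal complement of $v$ we have both $H-E\ge c\varepsilon^2$ and $H-E\ge W-C\varepsilon^2$. A convex combination gives (a). ∎

Expanding $u$ into $u^\perp$ and a multiple of $v$ also gives, for $\|u\|\le C$,

$$\int\varpi\,\big||u|^2-\|u\|^2|v|^2\big|\le C\big(\varepsilon\|u^\perp\|_*+\|u^\perp\|_*^2\big).\tag{S4}$$

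**S3. The one-bubble problem and the upper bound.** Consider pairs with $\mathcal F(a,u)\le E_0+C\varepsilon^2$. A coherent state with $a=a_0$ is one such pair.

By Proposition 1, the first and last terms of $\mathcal F$ are $O(\varepsilon^2)$, and so is $\mathcal M_{\rho_{a,u}}(0)^2$. For $|x|\le1/2$ and any $L$ we have $|x|\le C(\operatorname{dist}(x,L)+\operatorname{dist}(-x,L))$. Since $|u|$ is even, it follows that $\|u\|_*\le C\varepsilon$. Taylor expansion gives

$$I_{\tilde V}(\rho_{a,u})=F_0(a)+O(\varepsilon^2),\qquad F_0(a)=\tfrac{\sqrt3}{2}(a^2+\zeta_3/a).$$

The function $F_0$ has its nondegenerate minimum $E_0$ at $a_0$. Hence $|a-a_0|\le C\varepsilon$.

Let $U_0=\tilde V*\mu_\Lambda$ with $\Lambda=\Lambda_{a_0}$. Proposition 1, applied to $\frac12(\mu_\Lambda+\mu_{\Lambda+x})$, gives $U_0(x)-U_0(0)\ge c\operatorname{dist}(x,\Lambda)^2$. The potential $U=\tilde V*\rho_{a,u}$ has sixfold symmetry and is $O(\varepsilon)$-close to $U_0$ in $C^4$ on a disc containing a period cell. Therefore

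$$W=2(U-U(0))+\mathbf 1_{|x|>1/2}$$

satisfies the hypotheses of Lemma 2. Let $v$ be the corresponding ground state; its modulus has sixfold symmetry because it is simple. Put $X=\|u^\perp\|_*^2\le C\varepsilon^2$.

The difference $|u|^2-|v|^2$ is even and has zero integral. Lemma 2(a) and (S4) then give

$$\mathcal F(a,u)-\mathcal F(a,v)=(u,(H-E)u)-I_{\tilde V}(\rho_{a,u}-\rho_{a,v})\ge cX-C(\varepsilon\sqrt X+X)^2\ge\tfrac c2X.$$

A minimizing sequence may thus be chosen among such ground states. These are precompact in $L^2$ by Lemma 2(b) and the local $H^1$ bound. A minimizer $(a_*,u_*)$ exists, and the same inequality shows that $u_*$ is the ground state of its own well $W_*$. We write $U_*$ for the corresponding $U$, and $K_*=\kappa\|\Pi u_*\|^2=O(\varepsilon^2)$.

Let $m_2=\int|x|^2|u_*|^2$. The Laplacian of $r^{-3}$ is $9r^{-5}$, so the decay of $u_*$ gives

$$I_{\tilde V}(\rho_{a,u_*})=F_0(a)+w\,(a_0/a)^3m_2+O(\varepsilon^4).$$

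This expansion may be differentiated in $a$. Since $F_0''(a_0)=3\sqrt3$, stationarity gives $A_{a_*}=A_{a_0}+wm_2+O(\varepsilon^4)$. The curvature of $W_*$ is then $w'=w+O(\varepsilon^2)$. Lemma 2(c) now gives the expansions (3), with $\mathcal F(a_*,u_*)$ in place of $E_{\rm gs}$.

For the upper bound, take $a$ arbitrarily close to $a_*$ with $A_a/2\pi\varepsilon^2$ rational. Choose a sublattice $\Gamma\subset\Lambda_a$ whose cell carries an even number of quanta. Put magnetic translates of $\sqrt{A_a}\,u_*$, with any phases, on the sites of one cell of $\Gamma$. Extend by the magnetic translations of $\Gamma$, and normalize.

By Lemma 2(b), all cross terms are $O(\tau)$ per unit area, as is the contribution of $V-\tilde V$. Hence

$$E_{\rm gs}\le\mathcal F(a_*,u_*)+C\tau.\tag{S5}$$

**S4. Locating the bubbles of an arbitrary state.** From now on $\Lambda=\Lambda_{a_*}$ and $A=A_{a_*}$, and misfits refer to copies of $\Lambda$. Put $V_*(x)=(a_0/a_*)^3\tilde V(a_0x/a_*)$. Rescaling Proposition 1 gives

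$$I_{V_*}(\mu)\ge I_{V_*}(\mu_\Lambda)+c\langle\mathcal M_\mu^2\rangle.\tag{S6}$$

The difference $V_*-\tilde V$ is supported in $r\le2$ and is $O(\varepsilon^2)$ with all derivatives.

Let $\psi$ be admissible and $\rho=|\psi|^2$. We first fix a small $\eta>0$ and then take $\varepsilon$ small. Constants depend on $\eta$ only where marked.

Call $\xi$ a *centre* if $\|\rho\|_{L,\xi}\le\eta$ for some $L$ containing $\xi$. A centre has mass at least $A/2$ within distance $C\eta$. Two centres are therefore either within $C\eta$ of each other or at least $a_*-C\eta$ apart. Choose one centre $\xi_i$ in each clump, periodically under $\Gamma$. Write $\mathsf S$ for the sum over $i$ per unit area.

Let $0\le\chi_i\le1$ be translates of one smooth cutoff, equal to one on $B(\xi_i,1/8)$ and supported in $B(\xi_i,1/4)$. Put $\psi_i=\chi_i\psi$. Let $m_i$, $x_i$ and $\mathrm{var}_i=\int|y-x_i|^2|\psi_i|^2$ be the mass, barycentre and second moment of $|\psi_i|^2$. Then $m_i=A+O(\eta)$, $x_i=\xi_i+O(\eta)$ and $\mathrm{var}_i\le C\eta^2$. Define

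$$\nu=\rho-\sum_i|\psi_i|^2\ge0,\qquad \mu=\nu+\sum_im_i\delta_{x_i}.$$

For each $x$ choose, periodically, a lattice $L_x$ with $\|\mu\|_{L_x,x}\le2\mathcal M_\mu(x)$. Let $\theta_i$ be the orientation of $L_{x_i}$, modulo $\pi/3$. Let $v_i$ be $u_*$ rotated by $\theta_i$ and magnetically translated to $x_i$. Put

$$X_i=\|\psi_i^\perp\|_*^2+\tau,$$

with orthogonality taken to $v_i$ and the weight centred at $x_i$. The triangle inequality gives $\mathrm{var}_i\le C(\varepsilon^2+X_i)$ and $X_i\le C(\varepsilon^2+\mathrm{var}_i)\le C\eta^2$.

Moving $|\psi_i|^2$ to $x_i$ changes the misfit little. If $y$ and $x_i$ lie in different cells of $L$, then $|y-x_i|$ plus the distance of either point from $L$ is at least $a_*/2$. This controls the mass that changes cell, and we obtain

$$\|\rho\|_{L,x}^2\le C\|\mu\|_{L,x}^2+C\sum_i[x_i-x]^{-12}\mathrm{var}_i,\tag{S7}$$

together with the same bound with $\rho$ and $\mu$ interchanged. Define the local and mean errors

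$$d(x)^2=\mathcal M_\mu(x)^2+\sum_i[x_i-x]^{-12}X_i,\qquad \mathcal R=\langle d^2\rangle.$$

Then $d(y)\le[x-y]^6d(x)$. Using (S7) and the separation of the $x_i$,

$$d(x_i)\le C\eta,\qquad \mathsf S\,d(x_i)^2\le C\mathcal R,\qquad \mathcal R\le C\big(\langle\mathcal M_\mu^2\rangle+\mathsf SX_i\big).\tag{S8}$$

Consider the cell of $L_{x_i}$ containing $x_i$. It contains no other $x_j$, and $\nu$ vanishes near its midpoint. Its cost $\mathsf c_\lambda$ gives

$$\operatorname{dist}(x_i,L_{x_i})+|m_i-A|+\nu(B(\xi_i,\tfrac14))^{1/2}\le Cd(x_i).\tag{S9}$$

**Lemma 3.** *Let $\lambda\in L_x$ and $R=[\lambda-x]$. If $R^8d(x)\le c_\eta$, then $Q_\lambda$ contains exactly one $x_j$, and*

$$|x_j-\lambda|+|m_j-A|+|\theta_j-\theta(L_x)|+\nu(Q_\lambda)^{1/2}\le CR^6d(x),$$

*where $\theta(L_x)$ is the orientation of $L_x$.*

*Proof.* By (S7), $\|\rho\|_{L_x,\lambda}\le C(R^6d(x)+\varepsilon)\le\eta$. So $\lambda$ is a centre, some $x_j$ lies within $C\eta$ of it, and all the others lie outside $Q_\lambda$.

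The measure $\nu$ vanishes on $B(\lambda,1/10)$, and $\mathsf c_\lambda\le CR^{12}d(x)^2$. This bounds the position, the mass and $\nu(Q_\lambda)$.

Apply the same argument to a neighbour of $\lambda$. The two atoms so obtained lie within $CR^6d(x)$ of both $L_x$ and $L_{x_j}$. This bounds the angle. ∎

We record three consequences for Schwartz kernels $\phi$. The constants are bounded by finitely many Schwartz seminorms.

First, $\nu(B(x,1))(1+d(x))\le C_\eta d(x)^2$. For small $d(x)$ this follows from Lemma 3. Otherwise it follows from $\mu(B(x,1))\le C(1+d(x))$. Hence

$$\langle\nu\rangle+\langle\nu\,(|\phi|*\mu)\rangle\le C_\eta\mathcal R.\tag{S10}$$

Second, in every cell $|\mu(Q_\lambda)-A|+\int_{Q_\lambda}|y-\lambda|\,d\mu\le C\sqrt{\mathsf c_\lambda}$. Hence

$$|\phi*(\mu-\mu_{L_x})(x)|\le Cd(x).\tag{S11}$$

Third, let $p$ be $|u_*|^2$ cut off at radius $1/4$ and renormalized. Let $p_i$ be its copy with centre $x_i$ and orientation $\theta_i$. We now build $\rho_L$ from $p$, which changes it by $O(\tau)$ per cell. Put $\rho^\circ=\nu+\sum_im_ip_i$.

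Since $p$ is even, $\phi*(p_j-\delta_{x_j})$ is $O(\varepsilon^2)$ in Schwartz seminorms, also after differentiation in $\theta_j$. Use Lemma 3 on the cells where it applies. The remaining cells have $[\lambda-x]^8>c_\eta/d(x)$ and are handled by rapid decay. We obtain

$$\big|\phi*(\rho^\circ-\mu)(x)-\phi*(\rho_{L_x}-\mu_{L_x})(x)\big|\le C_\eta\varepsilon^2d(x).\tag{S12}$$

**S5. Cancellation of linear distortions.** Let $Z(y,\theta,\theta')$ be invariant under simultaneous rotation of its arguments and $\pi/3$-periodic in each angle. Let $\|Z\|$ be the supremum of $[y]^{30}$ times its derivatives of order at most two. For complex $z$ near one, put

$$\Phi_Z(z)=A|z|^2\sum_{\lambda\in\Lambda}Z(z\lambda,0,0).$$

**Lemma 4.** *There is $s\in\mathbb C$, independent of $Z$ and with $|s|\le C_\eta$, such that*

$$\mathsf S_i\sum_jm_im_jZ(x_j-x_i,\theta_i,\theta_j)=\Phi_Z(1)+D\Phi_Z(1)[s]+O_\eta(\|Z\|\mathcal R).$$

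*Proof.* If $\mathcal R$ is not small, take $s=0$. Otherwise (S10) shows that the number density $\bar n$ of bubbles is bounded below.

A *framed bubble* $o$ is a bubble together with one of its six orientations $\theta_o\in\theta_i+\frac\pi3\mathbb Z$. Let $\mathbb E$ be the uniform average over framed bubbles modulo $\Gamma$. Then $\mathbb E\,d(x_o)^2\le C\mathcal R$.

Fix $\lambda\in\Lambda$. When $[\lambda]^8d(x_o)$ is below a small $\eta$-dependent constant, Lemma 3 defines a framed bubble $o+\lambda$, close to position $x_o+e^{i\theta_o}\lambda$ and orientation $\theta_o$. Put

$$y_\lambda(o)=e^{-i\theta_o}(x_{o+\lambda}-x_o)-\lambda,\qquad \vartheta_\lambda(o)=\theta_{o+\lambda}-\theta_o.$$

These quantities and $m_{o+\lambda}-A$ are $O([\lambda]^6d(x_o))$. Set them to zero where they are undefined.

The map $o\mapsto o+\lambda$ is injective, because $x_o$ is recovered from $o+\lambda$ with the small error $C[\lambda]^7d(x_o)$. By Markov's inequality, its domain has probability $1-O_\eta([\lambda]^{16}\mathcal R)$. Its range has the same probability. For bounded $F$, therefore,

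$$\mathbb EF(o+\lambda)=\mathbb EF(o)+O_\eta([\lambda]^{16}\mathcal R).\tag{S13}$$

Write $\approx$ for equality up to errors of this size. We now compute the three averages.

*Masses.* Put $\mathbb Em_o=A(1+\mathfrak m)$. By (S13), $\mathbb Em_{o+\lambda}\approx A(1+\mathfrak m)$.

*Angles.* Where both sides are defined, $\vartheta_{-\lambda}(o+\lambda)=-\vartheta_\lambda(o)$. So $\mathbb E\vartheta_{-\lambda}\approx-\mathbb E\vartheta_\lambda$. Turning all frames by $\pi$ gives $\mathbb E\vartheta_{-\lambda}=\mathbb E\vartheta_\lambda$. Hence $\mathbb E\vartheta_\lambda\approx0$.

*Positions.* Turning the frames by $\pi/3$ shows that $\mathbb Ey_{\lambda_1}=s\lambda_1$ for all six nearest-neighbour vectors $\lambda_1$, with a single $s$. Where all terms are defined,

$$y_{\lambda+\lambda_1}(o)=y_\lambda(o)+y_{\lambda_1}(o+\lambda)+i\lambda_1\vartheta_\lambda(o)+O([\lambda]^{12}d(x_o)^2).$$

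Averaging and summing along a lattice path gives $\mathbb Ey_\lambda=s\lambda+O_\eta([\lambda]^{17}\mathcal R)$. Also $|s|^2+\mathfrak m^2\le C\mathcal R$.

The pair $(o,o+\lambda)$ contributes $m_om_{o+\lambda}Z(\lambda+y_\lambda,0,\vartheta_\lambda)$, which we expand to first order. The quadratic remainders and the unmatched distant pairs contribute $O_\eta(\|Z\|d(x_o)^2)$ in total. By (S10), $\bar nA(1+\mathfrak m)=1+O_\eta(\mathcal R)$. The sum in the lemma therefore equals

$$\Phi_Z(1)+D\Phi_Z(1)[s]+(\mathfrak m-2\operatorname{Re}s)\Phi_Z(1)+O_\eta(\|Z\|\mathcal R).$$

To remove the third term, take $Z=h*h$. Then $\Phi_Z\equiv1$ near $z=1$, by Poisson summation. By (S10) and (S11), the sum equals

$$\langle(h*\mu)^2\rangle+O_\eta(\mathcal R)=1+\langle(h*\mu-1)^2\rangle+O_\eta(\mathcal R)=1+O_\eta(\mathcal R).$$

So $\mathfrak m-2\operatorname{Re}s=O_\eta(\mathcal R)$. ∎

**S6. The lower bound and the proof of Theorem 1.** Put $\sigma_i=|\psi_i|^2-m_ip_i$ and $\sigma=\sum_i\sigma_i=\rho-\rho^\circ$. Each $\sigma_i$ is supported in $B(x_i,1/3)$ and has zero mass and zero dipole moment. By Taylor's formula and (S4),

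$$\Big|\int\phi\,\sigma_i\Big|\le C\eta\sqrt{X_i}\,\sup_{B(x_i,1/3)}|\nabla^2\phi|,\tag{S14}$$

where $\nabla^2\phi$ is the Hessian.

*Long range.* Split $\tilde V=S+V_l$ with $V_l=h*h*\tilde V$. The Fourier transform of $\tilde V$ is smooth away from the origin and decays rapidly with its derivatives, so $S$ is Schwartz.

We have $h*\rho_L=h*\mu_L=1$. Equations (S11), (S12) and (S14) thus give $|h*\mu-1|\le Cd$ and $|h*(\rho-\mu)|\le C\eta d$. Since $\tilde V$ is integrable and $I_{V_l}(\rho)=\int\tilde V+I_{\tilde V}(h*\rho-1)$,

$$|I_{V_l}(\rho)-I_{V_l}(\mu)|\le C\eta\mathcal R.\tag{S15}$$

*Shapes.* Expand $I_S(\rho^\circ+\sigma)$. By (S14), $|I_S(\sigma)|\le C\eta^2\mathcal R$.

Let $U_i$ be $U_*$ moved to position $x_i$ and orientation $\theta_i$. Note that $V_l*\rho_L$ is constant. By (S9), (S11) and (S12), the Hessians of $S*\rho^\circ$ and $U_i$ differ by at most $Cd(x_i)$ on $B(x_i,1/3)$. Using (S14) and (S8),

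$$I_S(\rho)\ge I_S(\rho^\circ)+2\,\mathsf S\int U_i\sigma_i-C\eta\mathcal R.\tag{S16}$$

*Kinetic energy.* The cutoff creates a spurious term $F_i=[\Pi,\chi_i]\psi$, supported in $1/8\le|y-\xi_i|\le1/4$. The mass of $\rho=|\psi_i|^2+\nu$ in this annulus is at most $Cd(x_i)^2$, by (S9) and the definition of $X_i$. So $\|F_i\|\le C\varepsilon d(x_i)$.

We remove this term with $r_i=\Pi^\dagger(\Pi\Pi^\dagger)^{-1}F_i$. Then $\|r_i\|\le\|F_i\|$ and $\Pi(\psi_i-r_i)=\chi_i\Pi\psi$. In particular, $\psi_i-r_i$ lies in the LLL when $\gamma=0$.

Apply Lemma 2(a) to $\psi_i-r_i$, with $W_*$ and $g$ moved to $W_i$ and $g_i$. The two cross terms satisfy

$$(r_i,(W_i-E)v_i)=-(F_i,g_i)=O(\tau),\qquad |(r_i,(W_i-E)\psi_i^\perp)|\le C\|r_i\|\sqrt{X_i}.$$

The terms quadratic in $r_i$ are $O(\|r_i\|^2)$. Also $E=K_*+\int W_*p+O(\tau)$, and $W_i=2U_i-2U_*(0)$ on the support of $\sigma_i$. It follows that

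$$\kappa\int\chi_i^2|\Pi\psi|^2+2\int U_i\sigma_i\ge m_iK_*+cX_i-C\varepsilon^2d(x_i)^2-C\tau.\tag{S17}$$

*Positions.* Put $S_*=S+V_*-\tilde V$, so that $S_*+V_l=V_*$. By (S10), the terms of $I_S(\rho^\circ)-I_{S_*}(\mu)$ that involve $\nu$ are $O_\eta(\varepsilon^2\mathcal R)$. The rest is the sum in Lemma 4, with

$$Z(y,\theta,\theta')=\iint S(y+e^{i\theta'}y''-e^{i\theta}y')\,p(y')p(y'')\,dy'dy''-S_*(y).$$

Since $p$ is even with second moment $O(\varepsilon^2)$, we have $\|Z\|\le C\varepsilon^2$.

Now $\Phi_Z(z)$ is the $\tilde V$-energy of bubbles $p$ on $z\Lambda$, minus the $V_*$-energy of points on $z\Lambda$, both at mean density one. The long-range parts cancel in this difference.

The second energy is stationary at $z=1$ by (S6). The first is stationary up to $O(\tau)$, because $(a_*,u_*)$ minimizes $\mathcal F$ under changes of $a$ and rotations of $u$. Thus $D\Phi_Z(1)=O(\tau)$, and

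$$I_S(\rho^\circ)\ge I_{S_*}(\mu)+\Phi_Z(1)-C_\eta(\varepsilon^2\mathcal R+\tau).\tag{S18}$$

*Summation.* We use $V\ge\tilde V$, $\sum_i\chi_i^2\le1$ and $\mathsf Sm_i=1-\langle\nu\rangle$. Adding (S15)–(S18) gives

$$\mathcal E(\psi)\ge K_*+\Phi_Z(1)+I_{V_*}(\mu)+c\,\mathsf SX_i-(C\eta+C_\eta\varepsilon^2)\mathcal R-C_\eta\tau.$$

By construction, $K_*+\Phi_Z(1)+I_{V_*}(\mu_\Lambda)=\mathcal F(a_*,u_*)+O(\tau)$. Insert (S6) and (S8), whose constants do not depend on $\eta$. Choosing first $\eta$ and then $\varepsilon$ small, we arrive at

$$\mathcal E(\psi)\ge\mathcal F(a_*,u_*)+c\mathcal R-C\tau.\tag{S19}$$

Together with (S5), this proves part (i) and shows that $\mathcal R\le C\mathcal X$.

For Eq. (5), use $\mathsf Sm_i=1-\langle\nu\rangle$ with (S8)–(S10). Since also $\langle\nu\rangle\le1$, we get $|\bar nA-1|\le C\sqrt{\mathcal R}$. If a period cell holds $N$ bubbles, then $\bar nA=Nq_*/q$.

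For Eq. (4), note that $\|\sigma_i\|_1\le C\sqrt{X_i}/\varepsilon$. The diamagnetic inequality and $\|\Pi u_*\|\le C$ give $\|\nabla|u_*|^2\|_1\le C/\varepsilon$.

If $R^8d(x)$ is small, Lemma 3 applies to every cell meeting $B(x,R)$. It bounds $\|\rho-\rho_{L_x}\|_{L^1(B(x,R))}$ by $CR^8(d(x)+\tau)/\varepsilon$. Otherwise both densities have mass at most $CR^2(1+R^6d(x))\le CR^{10}d(x)$ in that disc. Squaring and averaging proves Eq. (4). ∎

**S7. Proof of Theorem 2.** For $q\le\frac32q_*$ and every integer $N\ge0$, we have $(Nq_*/q-1)^2\ge\frac19(1-q/q_*)^2$. Since $q_*$ is of order $\varepsilon^{-2}$, Eq. (5) implies Eq. (6).

Now measure lengths in $\ell$ and energies in $nD/2\ell$, so that the kinetic term does not depend on $b$. Suppose that $q$-lattices attain the ground-state energy at both $b$ and $b'$.

By Eq. (6), both values of $q_*$ are exponentially close to $q$. By Eq. (3), $b$ and $b'$ are then of order $\sqrt q$, and $|b-b'|\le C/b$. Let $u,u'$ be the two optimal bubbles, and put $t=2\pi b^{-3}$ and $t'=2\pi b'^{-3}$. Below, $\simeq$ and $\lesssim$ hold up to additive errors $O(e^{-cb})$.

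Build the trial crystal of S3 from $u$ or $u'$, with real flux $\tilde q$ per site and $|\tilde q-q|\le1$. Up to exponentially small tails, atoms in one bubble feel only the flat core, and atoms in different bubbles feel only $r^{-3}$. At radius $b$ the energy of the crystal built from $u$ is therefore

$$\simeq t\tilde q+G(\tilde q,u),$$

and at radius $b'$ it is the same expression with $t'$ in place of $t$. Here $G$ is the kinetic energy plus the $r^{-3}$ interaction between distinct bubbles, each cut off at one common radius $b/5$. It satisfies $|\partial_{\tilde q}^2G|\le C$. The same statements hold for $u'$.

By Theorem 1, the two ground-state energies are $\simeq tq+G(q,u)$ and $\simeq t'q+G(q,u')$. Using $u'$ as a trial bubble at radius $b$ gives $G(q,u)\lesssim G(q,u')$. Stationarity at radius $b$ gives $\partial_{\tilde q}G(q,u)\simeq-t$.

Finally, use $u$ with flux $q+\delta$ as a trial state at radius $b'$. These relations yield

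$$0\lesssim(t'-t)\,\delta+C\delta^2.$$

The choice $\delta=-(t'-t)/2C$ shows that $(t-t')^2\le Ce^{-cb}$. Hence $|b-b'|\le Ce^{-c\sqrt q}$, after decreasing $c$. ∎
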